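\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{stmt}[thm]{Statement}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\CR}{\mathcal{C}(\mathcal{R}_\partial)}
\newcommand{\bSig}{\bar{\Sigma}}
\newcommand{\bep}{\boldsymbol{\epsilon}}
\newcommand{\tri}{\triangle}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Weak sign stability on marked surfaces]{Weak sign stability of mapping classes on marked surfaces: a direct proof and a correction}
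\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, in corrected form, of the Ishibashi--Kano characterization of pseudo-Anosov mapping classes on a marked surface by weak sign stability. The original statement is false. We prove its ``if'' part, and the weak sign stability in its ``only if'' part, as stated. We then show that the hereditariness it asserts holds exactly when the mapping class is generic and each boundary component has one special point. Enlarging the cone in the hereditary condition removes the restriction on the boundary. The proof uses neither reduction along multicurves nor the case of punctured surfaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Sign stability was introduced by Ishibashi and Kano \cite{IK19} as a cluster algebraic counterpart of the pseudo-Anosov (pA) property. For surfaces without boundary they proved the following.

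\begin{thm}[\cite{IK20a}]\label{thm:punctured}
A mapping class of a punctured surface is generic pA if and only if all its representation paths are sign-stable on the set of rational laminations.
\end{thm}

Their sequel \cite{IK20b} treats a marked surface $\Sigma$ with boundary. Collapsing each boundary component to a puncture gives a punctured surface $\bSig$, and a mutation loop $\phi\in\Gamma_\Sigma$ is called pA if it induces a pA mapping class of $\bSig$. Let $\CR$ be the cone spanned by the closed boundary-parallel curves, and let $D=D_{\X,\Sigma}$ be the set of laminations made of boundary-parallel curves, closed or not. The main theorem of the sequel reads as follows; the terms are recalled in Section~\ref{sec:SS}.

\begin{stmt}[{\cite[Theorems 1.4 and 4.8]{IK20b}}]\label{stmt}
A mutation loop $\phi$ is pA if and only if every representation path of $\phi$ is weakly sign-stable on $\Omega:=\Omega^{\bQ}\setminus D$ and $\CR$-hereditary.
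\end{stmt}

This cannot be proved as it stands, because the ``only if'' part is false.

\begin{ex}\label{ex:ear}
Suppose that a boundary component has at least two special points. Let $\alpha$ be the arc that cuts off a triangle whose other sides are two consecutive boundary intervals. Every closed curve can be made disjoint from $\alpha$, so the shear coordinate $x_\alpha$, in any triangulation containing $\alpha$, vanishes on all closed curves. In particular it vanishes on $\CR$.

Any $\phi$ has a representation path that flips $\alpha$. Hereditariness of this path would force $x_\alpha(\phi^n(w))\neq0$ for all $w\in\Omega$ and large $n$, which fails when $w$ is a closed curve. So no $\phi$ satisfies the condition in Statement~\ref{stmt}. This applies to the pA class of \cite[Example 4.11]{IK20b}.
\end{ex}

There is a second obstruction. The paper \cite{IK20b} relies on an early version of Theorem~\ref{thm:punctured}, from which the word ``generic'' was missing.

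\subsection{Sign stability on a general marked surface}
We determine exactly what is true. Call a pA class \emph{generic} if its invariant foliations have one prong at each puncture of $\bSig$ and three prongs at each other singularity. If $\bSig$ is a once-punctured torus, we call every pA class generic. Call a weakly sign-stable path \emph{expanding} if the coordinates at the non-zero entries of its stable sign diverge along every orbit in $\Omega$.

\begin{thm}[Theorems \ref{thm:main} and \ref{thm:sharp}]\label{intro:main}
Let $\Sigma$ be a marked surface of hyperbolic type, and $\phi\in\Gamma_\Sigma$.
\begin{enumerate}
\item $\phi$ is pA if and only if every representation path is weakly sign-stable on $\Omega$ and expanding.
\item $\phi$ is generic pA if and only if every representation path is weakly sign-stable on $\Omega$ and $D$-hereditary.
\item Every representation path is weakly sign-stable on $\Omega$ and $\CR$-hereditary if and only if $\phi$ is generic pA and each boundary component has exactly one special point.
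\end{enumerate}
\end{thm}

Thus the ``if'' part of Statement~\ref{stmt} holds as stated, and so does weak sign stability for every pA class. Part (3) says precisely when the remaining assertion holds. For $\partial\Sigma=\emptyset$, part (2) is Theorem~\ref{thm:punctured}.

\subsection{The method and earlier work}
The argument of \cite{IK20b} projects laminations, triangulations and paths to $\bSig$, establishes North--South dynamics, lifts paths back to $\Sigma$, and applies Theorem~\ref{thm:punctured}. We need none of these steps. A shear coordinate is positive as soon as one leaf crosses its quadrilateral in the right way, and this is an open condition on the leaf. So it suffices to know that the iterates of a curve approximate every leaf of the attracting lamination. This follows in a few lines from $\phi(L)=\lambda L$, and is insensitive to spirals, tags and twisting about the boundary. For the converse we find a coordinate that vanishes on a periodic curve. All that is true in Statement~\ref{stmt} is proved by the end of Section~\ref{sec:pA}.

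The relevance of genericity, and its link with non-vanishing shear coordinates, are due to Ishibashi and Kano \cite{IK20a}. Kano \cite{Kan} showed that any pA class of a punctured surface has a sign-stable power. The limit argument in Proposition~\ref{prop:dynamics} is of a classical kind \cite{CB}. That the iterates of a curve reach a region of linearity containing the attracting lamination goes back to Thurston, and is quantified in \cite{MSTY}. Reading \cite{Rea} constructs quadrilaterals that distinguish crossing curves, a problem close to our Proposition~\ref{prop:nongeneric}; closed surfaces with one puncture are the delicate case there too. None of these results is used below. Our inputs are the description of the tropical cluster variety by laminations and classical Nielsen--Thurston theory.

\subsection*{Organization of the paper}
Section~\ref{sec:SS} fixes the definitions and states the results we quote. Section~\ref{sec:quad} describes the coordinates that vanish on $D$. Section~\ref{sec:pA} proves weak sign stability, and hereditariness for generic classes. Section~\ref{sec:nongeneric} shows that genericity is necessary.

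\section{Sign stability of mutation loops}\label{sec:SS}

\subsection{Laminations and shear coordinates}
Let $\Sigma$ be a connected marked surface with set of punctures $P$. As in \cite[Section 4]{IK20b}, we assume that $\Sigma$ is \emph{of hyperbolic type}: the surface $S:=\Sigma\setminus(\partial\Sigma\cup P)$ has negative Euler characteristic and is not a thrice-punctured sphere. We identify $S$ with $\bSig$ minus its punctures, and give it a complete hyperbolic metric of finite area.

The group $\Gamma_\Sigma$ is generated by the mapping classes and the reflections at punctures; the latter are omitted if $\Sigma$ is closed with one puncture. We write $\bar\phi$ for the mapping class of $S$ induced by $\phi\in\Gamma_\Sigma$.

A \emph{curve} is a simple closed curve, or a simple arc whose ends lie on boundary intervals or spiral into punctures. We exclude those that are contractible, shrink to a puncture, or cut off a disk with at most one special point and no puncture. A curve is \emph{essential} if it is not boundary-parallel. An essential curve straightens to a simple geodesic of $S$, which is closed or has both ends in cusps.

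We use the following standard description of $\X:=\X_\Sigma^{\mathrm{uf}}(\bR^{\mathrm{trop}})$; see \cite{FG,FST,FT}.

\begin{itemize}
\item[(X1)] $\X$ is the space of measured laminations on $\Sigma$. It contains the compactly supported measured geodesic laminations of $S$, on which $\phi$ acts as $\bar\phi$. A reflection reverses the spirals at its puncture.

The set $\Omega^\bQ$ consists of the positive multiples of rational points and the points of the two cluster complexes. It contains all closed curves, and each of its points is a finite disjoint union of positively weighted curves. Those with no essential curve, including $0$, form $D$, a finite union of closed cones.

\item[(X2)] The labeled exchange graph is connected, and each of its vertices, a labeled tagged triangulation, gives a chart $\X\cong\bR^N$. The flip at $k$ changes the chart by
\begin{equation}\label{eq:flip}
x'_k=-x_k,\qquad x'_i=x_i+[\sgn(x_k)\,b_{ik}]_+\,x_k\quad(i\ne k),
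\end{equation}
where $b_{ik}\in\bZ$ and $[a]_+=\max(a,0)$. A \emph{coordinate} is a coordinate function of one of these charts.

\item[(X3)] A \emph{quadrilateral} $Q$ is the union of two distinct triangles of an ideal triangulation along a common arc. Lift $Q$ to the universal cover, with vertices $q_1,\dots,q_4$ in cyclic order. Let $x_Q(w)$ be the measure of the lifted leaves of $w$ that separate $\{q_1,q_2\}$ from $\{q_3,q_4\}$, minus the measure of those that separate $\{q_2,q_3\}$ from $\{q_4,q_1\}$.

Up to a convention on the numbering, the coordinates are the functions $x_Q\circ\varsigma$, with $\varsigma$ a product of reflections, and every $Q$ occurs.
\end{itemize}

We say that a leaf of either kind in (X3) \emph{bisects} $Q$. Leaves of the two kinds would cross, so there is no cancellation in $x_Q(w)$. The factor $\varsigma$ has no effect on $D$ or on compact laminations.

Each lifted marked point determines a cusp in $\partial\bH^2$, and two of them determine the same cusp exactly when they lie on the same lifted boundary component. Suppose the straightening of a lifted curve ends at none of the cusps of $Q$. Then the curve separates the vertices of $Q$ just as the geodesic separates their cusps.

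\subsection{Weak sign stability}
A \emph{representation path} $\gamma$ of $\phi$ is a sequence of flips and relabelings from a vertex $v$ to $\phi^{-1}(v)$. The coordinates of $w$ at its last vertex are those of $\phi(w)$ at $v$. Let $x_0,\dots,x_{h-1}$ be the coordinates at which $\gamma$ flips, and put $\bep_\gamma(w):=(\sgn x_\nu(w))_\nu$.

\begin{dfn}[{\cite[Definitions 4.6 and 4.7]{IK20b}}]
The path $\gamma$ is \emph{weakly sign-stable} on $\Omega$ if there is a non-zero sequence $(\epsilon_\nu)\in\{+,0,-\}^h$, called a \emph{stable sign}, such that for each $w\in\Omega$ and all large $n$,
\[
\sgn x_\nu(\phi^n(w))=\epsilon_\nu\quad\text{whenever }\epsilon_\nu\neq0 .
\]
For $K\subset\X$, such a path is \emph{$K$-hereditary} if the stable sign can be chosen with $\epsilon_\nu\ne0$ whenever $x_\nu$ vanishes on $K$.
\end{dfn}

Similarly, $\gamma$ is \emph{expanding} if the stable sign can be chosen so that $|x_\nu(\phi^n(w))|\to\infty$ whenever $\epsilon_\nu\neq0$ and $w\in\Omega$.

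Call a coordinate $x$ \emph{stable} if there is $\epsilon\in\{+,-\}$ such that, for each $w\in\Omega$, we have $\sgn x(\phi^n(w))=\epsilon$ for all large $n$.

\begin{lem}\label{lem:stable}
Suppose that all representation paths of $\phi$ are weakly sign-stable on $\Omega$. They are all $K$-hereditary if and only if every coordinate vanishing on $K$ is stable.
\end{lem}

\begin{proof}
The largest stable sign of a path is non-zero exactly at its stable coordinates. Every coordinate is flipped by some representation path: make that flip at a vertex $v$, and continue to $\phi^{-1}(v)$ by connectedness.
\end{proof}

\subsection{Pseudo-Anosov mapping classes}
We quote the following classical facts.

\begin{thm}[\cite{Thu,FLP,CB,Lev,BH}]\label{thm:NT}
If $\bar\phi$ is not pA, then a positive power of it fixes an essential closed curve. If $\bar\phi$ is pA, then the following hold.
\begin{enumerate}
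\item There is a compactly supported measured geodesic lamination $L$ on $S$ with $\bar\phi(L)=\lambda L$, where $\lambda>1$. It has no isolated or closed leaves, and each half-leaf is dense in $L$. Its complementary regions are ideal polygons and once-punctured ideal polygons.
\item There are transverse measured foliations $\cF,\cF'$ on $\bSig$ with the same singular points, among which we count the punctures. No leaf joins two singular points or a singular point to itself, and all infinite half-leaves are dense. Straightening the regular leaves of $\cF$ gives $L$. A $k$-pronged singular point gives a complementary $k$-gon, which is punctured if the point is a puncture.
\item The algebraic conjugates of $\lambda$ have modulus at most $\lambda$.
\end{enumerate}
\end{thm}

No lifted leaf of $L$ ends at a cusp, since $L$ is compact. So $x_Q(L)\neq0$ if and only if some lifted leaf separates two of the four cusps of $Q$ from the other two.

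\section{Inner quadrilaterals}\label{sec:quad}

Call a quadrilateral \emph{inner} if its four lifted vertices determine four distinct cusps.

\begin{lem}\label{lem:inner}
The function $x_Q$ vanishes on $D$ if and only if $Q$ is inner.
\end{lem}

\begin{proof}
A lifted boundary-parallel curve cuts off marked points of only one lifted boundary component. So it cannot bisect an inner quadrilateral.

If $Q$ is not inner, some lifted boundary component $\ell$ contains at least two vertices. If it contains exactly two, the lifted closed curve parallel to $\ell$ bisects $Q$. Otherwise let $q<q'<q''$ be successive vertices on $\ell$, and let $T$ be the positive generator of the stabilizer of $\ell$. The side or diagonal $qq''$ projects to a simple arc, so $q''\le Tq$, and hence $q'<Tq$. The arc parallel to $\ell$ from just before $q$ to just after $q'$ therefore projects to a curve in $D$. It bisects $Q$.
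\end{proof}

A \emph{cross} is a properly embedded tree in $S$ made of four rays from one point, whose lift ends at four distinct cusps. The diagonals of an inner quadrilateral of $\Sigma$ form a cross, and so do those of any quadrilateral of $\bSig$.

\begin{lem}\label{lem:cross}
Every cross has the same four cusps as some inner quadrilateral of $\Sigma$.
\end{lem}

\begin{proof}
Choose a special point on each boundary component. Drag the rays that run to this component along it to that point, keeping them disjoint. Thicken the resulting tree to a disk with four corners at marked points. Its sides and diagonals join distinct cusps, so they are ideal arcs. Extend the sides and one diagonal to an ideal triangulation, identifying isotopic arcs. The two halves of the disk have disjoint interiors and contain no punctures, so they are distinct triangles of this triangulation.
\end{proof}

\begin{lem}\label{lem:curve}
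For each essential closed curve $C$ there is an inner quadrilateral $Q$ with $x_Q(C)=0$.
\end{lem}

\begin{proof}
In $\bSig$, go from a puncture along a simple path until it first reaches $C$, then around $C$ and back. After a small push this is a loop $\beta$ disjoint from $C$. It is non-trivial because $C$ is essential. Extend $\beta$ to an ideal triangulation of $\bSig$. A loop is never the folded edge of a self-folded triangle, so $\beta$ is a diagonal of a quadrilateral. No lift of $C$ bisects this quadrilateral, since it would cross a lift of $\beta$. Now apply Lemma~\ref{lem:cross}.
\end{proof}

\section{Sign stability of pseudo-Anosov mapping classes}\label{sec:pA}

\subsection{Dynamics of curves}

\begin{prop}\label{prop:dynamics}
Let $\phi$ be pA, and let $x$ be a coordinate with $\epsilon:=\sgn x(L)\neq0$. Then $\epsilon\,x(\phi^n(w))\to+\infty$ for every $w\in\Omega$.
\end{prop}

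\begin{proof}
Write $x=x_Q\circ\varsigma$. Let $U$ be the set of geodesics of $\bH^2$ that end at no cusp of $Q$ and bisect $Q$ with sign $\epsilon$. It is open and contains a lifted leaf of $L$. Choose an essential curve of $w$, with weight $a>0$ and straightening $c$, and let $c_n$ be the geodesic representing $\bar\phi^n(c)$. Since there is no cancellation in (X3),
\[
\epsilon\,x(\phi^n(w))\ \ge\ a\cdot\#\{\text{lifts of $c_n$ that belong to $U$}\}.
\]
Suppose that this number of lifts is at most $M$ along a subsequence. Every $c_n$ meets the compact complement of the cusp neighborhoods. So, after passing to a further subsequence, some lifts $g_n$ of $c_n$ converge to a geodesic $g$.

The transverse measure $i(c,L)$ is finite because $L$ is compact, and
\[
i(c_n,L)=i(c,\bar\phi^{-n}(L))=\lambda^{-n}\,i(c,L)\longrightarrow0 .
\]
Hence $g$ crosses no leaf transversely: otherwise short segments of the $g_n$ near the crossing would have measure bounded away from $0$. So $g$ is a leaf or lies in a lifted complementary region. In the second case at most one end of $g$ is the cusp of that region, so $g$ has an end at a vertex. In both cases $g$ is asymptotic to a half-leaf.

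Half-leaves are dense, so every lifted leaf of $L$ is a limit of deck translates of $g$. As $U$ contains infinitely many leaves, it contains $M+1$ distinct translates of $g$. The corresponding translates of $g_n$ are distinct and lie in $U$ for large $n$, a contradiction.
\end{proof}

\subsection{Weak sign stability and hereditariness}

\begin{prop}\label{prop:generic}
If $\phi$ is generic pA, then $x_Q(L)\ne0$ for every inner quadrilateral $Q$.
\end{prop}

\begin{proof}
First let $\bSig$ be a once-punctured torus. By Lemma~\ref{lem:cross} applied to $\bSig$, we may replace $Q$ by a quadrilateral of $\bSig$. This lifts to a lattice parallelogram in $\bR^2$. The foliation $\cF$ is linear of irrational slope, so the four vertices lie on four different lines of that slope. A regular leaf between the middle two bisects $Q$.

In all other cases, the complementary regions of $L$ are triangles and once-punctured monogons. Denote the cusps of $Q$ by $q_1,\dots,q_4$, and suppose that no leaf bisects $Q$. Then each lifted leaf has a \emph{large side}, containing at least three of the $q_i$.

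A leaf crossing the geodesic $q_1q_3$ cuts off either $q_1$ alone or $q_3$ alone. The crossing points of the two kinds form disjoint compact sets. Those of the first kind are all nearer to $q_1$, because leaves are disjoint. Choose a point of $q_1q_3$ after the first set and before the second. It lies in a lifted complementary region $R$, and on the large side of every leaf. Thus each side of $R$ cuts off at most one $q_i$.

It follows that $R$ is not a triangle, so it covers a once-punctured monogon. Normalize so that its cusp is $\infty$, with stabilizer generated by $t\mapsto t+1$, and its sides join consecutive integers. At least three of the $q_i$ are real, and they lie in distinct intervals $(j,j+1)$. So two of them differ by more than $1$. The side or diagonal of $Q$ joining these two crosses its translate by $1$. This is impossible, since it projects to a simple arc.
\end{proof}

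\begin{thm}\label{thm:main}
Let $\phi\in\Gamma_\Sigma$.
\begin{enumerate}
\item If $\phi$ is pA, then every representation path $\gamma$ is weakly sign-stable on $\Omega$ and expanding, with stable sign $\bep_\gamma(L)$. Conversely, if some representation path is expanding, then $\phi$ is pA.
\item If $\phi$ is generic pA, then every representation path is $D$-hereditary.
\item If every representation path is weakly sign-stable on $\Omega$ and $D$-hereditary, then $\phi$ is pA. The same holds with $\CR$ in place of $D$.
\end{enumerate}
\end{thm}

\begin{proof}
(1): By Proposition~\ref{prop:dynamics}, it remains to check that $\bep_\gamma(L)\neq0$. If it were zero, then by \eqref{eq:flip} no flip of $\gamma$ would change the coordinate vector of $L$. The coordinates of $\phi(L)=\lambda L$ would then be a permutation of those of $L$, which contradicts $\lambda>1$.

Conversely, if $\phi$ is not pA, then some essential closed curve has a finite orbit. No coordinate diverges along this orbit.

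(2): A coordinate vanishing on $D$ comes from an inner quadrilateral, by Lemma~\ref{lem:inner}. It is non-zero at $L$ by Proposition~\ref{prop:generic}, so the corresponding entry of $\bep_\gamma(L)$ is non-zero.

(3): If $\phi$ is not pA, then $\phi^m(C)=C$ for some $m\ge1$ and some essential closed curve $C$. Lemmas~\ref{lem:inner} and~\ref{lem:curve} give a coordinate $x$ that vanishes on $D$ and at $C$. Since $x(\phi^{mn}(C))=0$ for all $n$, it is not stable. This contradicts Lemma~\ref{lem:stable}. Finally, a $\CR$-hereditary path is $D$-hereditary because $\CR\subset D$.
\end{proof}

When each boundary component has one special point, there are no boundary-parallel arcs among the curves, so $D=\CR$. Theorem~\ref{thm:main} therefore contains every true instance of Statement~\ref{stmt}, as the next section confirms.

\section{The non-generic case}\label{sec:nongeneric}

\subsection{Coordinates vanishing at the attracting lamination}

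\begin{prop}\label{prop:unstable}
Let $\phi$ be pA. A coordinate $x$ with $x(L)=0$ is not stable.
\end{prop}

\begin{proof}
Take a representation path $\gamma$ that flips $x$, and identify $\X$ with $\bR^N$ by its first chart. Let $V$ be the smallest subspace defined over $\bQ$ that contains $L$. Any rational linear form vanishing at $L$ vanishes on $V$.

We claim that $\bep_\gamma$ is constant on a neighborhood $W$ of $L$ in $V$. Suppose the first $\nu$ signs are constant on $W$. By \eqref{eq:flip}, $x_\nu$ then agrees on $W$ with an integral linear form. If $x_\nu(L)=0$, this form vanishes on $V$. If not, we shrink $W$ so that its sign is constant. The claim follows by induction. Consequently $x$ vanishes on $W$, and $\phi$ agrees on $W$ with an integer matrix $E$ such that $EL=\lambda L$.

Let $f$ be the minimal polynomial of $\lambda$ over $\bQ$. The rational subspaces $E^{-1}(V)$ and $\ker f(E)$ contain $L$, and hence contain $V$. So $E$ preserves $V$, and $E|_V$ is diagonalizable over $\mathbb{C}$, with conjugates of $\lambda$ as eigenvalues. By Theorem~\ref{thm:NT}~(3), the powers of $\lambda^{-1}E$ are bounded on $V$.

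Choose a rational point $w\in V$ very close to $L$. Then $w\in\Omega$, since $D$ is closed and $L\notin D$. Moreover,
\[
w_n:=\lambda^{-n}E^nw=L+\lambda^{-n}E^n(w-L)\in W\qquad\text{for all }n\geq0 .
\]
By homogeneity $\phi^n(w)=\lambda^nw_n$, so $x(\phi^n(w))=0$ for all $n$.
\end{proof}

\subsection{Construction of a quadrilateral}

\begin{prop}\label{prop:nongeneric}
If $\phi$ is pA and not generic, then $x_Q(L)=0$ for some inner quadrilateral $Q$.
\end{prop}

\begin{proof}
The foliation $\cF$ has a $k$-pronged point $z$ that is either a puncture with $k\ge2$ or an unmarked point with $k\ge4$. Work in the universal cover with its cusps added. The prongs of $\cF$ at a lift $\tilde z$ divide it into \emph{sectors}, which correspond to the sides of the associated complementary region of $L$. Each regular leaf lies in one sector. A path transverse to $\cF$ that starts on these prongs never returns to them.

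By Lemma~\ref{lem:cross}, it suffices to find a cross whose cusps lie in pairwise different sectors at $\tilde z$, where one cusp may instead be $\tilde z$ itself. Indeed, a leaf then cuts off at most one of the four cusps.

\smallskip
\emph{Case 1: $\bSig$ has a puncture $p\neq z$.} Let $J$ be a short initial segment of a prong of $\cF$ at $p$. Follow each of the $k$ prongs of $\cF'$ at $z$ until it first meets $J$, and then follow $J$ to $p$. After a small perturbation along $J$, we have $k$ disjoint arcs from $z$ to $p$, one leaving through each sector. Each is a transverse path followed by a path in a leaf, so its lift ends in the sector where it starts.

If $z$ is unmarked, four of these arcs form the required cross. If $z$ is a puncture, thicken their union to a once-punctured $k$-gon, which they cut into $k\ge2$ triangles. Two adjacent triangles form a quadrilateral, whose cusps are $\tilde z$ and points in three consecutive sectors. Take its diagonals.

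\smallskip
\emph{Case 2: $z$ is the only puncture of $\bSig$.} Then the genus is at least $2$, because $\phi$ is not generic. There is a simple closed curve transverse to $\cF$: close up a recurrent segment of a leaf of $\cF'$ transversely, resolve the crossings transversely, and take a component. Follow a prong of $\cF$ from $z$ until it first meets this curve, and drag the curve back along the prong to $z$. We get a simple loop $s$ at $z$. Its ends $s^+$ and $s^-$ lead into the two sectors adjacent to that prong. These differ even modulo deck transformations, since $k\ge2$.

Let $c_1,c_2$ be the boundary curves of a regular neighborhood of $s$ in $\bSig$. In $S$ they are essential and not isotopic, since there is one puncture and the genus is at least $2$. Fix a lift of $s$ that leaves $\tilde z$ through $s^+$, and let $A$ be the sector at $\tilde z$ in which it ends.

The lift $\tilde c_i$ running beside it follows a chain of lifts of $s$. At each of its cusps, this chain arrives through $s^-$ and leaves through $s^+$, and so changes sector. The successive sectors that it enters are therefore nested, and all lie in $A$. Hence the forward endpoint $\xi_i$ of $\tilde c_i$ lies in the interval at infinity of $A$. It lies in the interior, because no leaf of $L$ is asymptotic to a closed geodesic.

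Let $\theta$ be the product of the Dehn twists about $c_1$ and $c_2$, with signs chosen so that an arc from $z$ turns forward along each. (This is the point-push along $s$.) Let $\tri$ be an ideal triangulation of $\bSig$ containing $s$, and let $e$ be an end of an arc of $\tri$ other than $s$. Lift $e$ at $\tilde z$ to one of the two corners between lifts of $s$ that adjoin our chosen lift. It then crosses $\tilde c_1$ or $\tilde c_2$ first, say $\tilde c_i$, and the far endpoint of $\theta^n(e)$ tends to $\xi_i$. To see this, note that on the interval behind $\tilde c_i$ the lift of $\theta$ fixing $\tilde z$ has the form $g\theta'$. Here $g$ is the forward deck translation along $\tilde c_i$, and $\theta'$ is the lift fixing the next complementary component of the lifts of $c_1\cup c_2$. The map $\theta'$ commutes with $g$ and has a fixed point in this open interval, so $g^n\theta'^n$ converges there to $\xi_i$.

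Thus for large $n$, the triangulation $\theta^n(\tri)$ contains $s$, and every end at $z$ other than $s^-$ leads into a translate of $A$. A lift of $s^-$ and its two neighbors at $\tilde z$ therefore end in three different sectors. The quadrilateral with diagonal $s$ has these three cusps and $\tilde z$ as its vertices. Take its diagonals.
\end{proof}

\subsection{The characterization}

\begin{thm}\label{thm:sharp}
Let $\phi\in\Gamma_\Sigma$.
\begin{enumerate}
\item Every representation path is weakly sign-stable on $\Omega$ and $D$-hereditary if and only if $\phi$ is generic pA.
\item Every representation path is weakly sign-stable on $\Omega$ and $\CR$-hereditary if and only if $\phi$ is generic pA and each boundary component has exactly one special point.
\end{enumerate}
\end{thm}

\begin{proof}
(1): The ``if'' part is Theorem~\ref{thm:main} (1) and (2). Conversely, the condition implies that $\phi$ is pA, by Theorem~\ref{thm:main}~(3). If $\phi$ were not generic, Propositions~\ref{prop:nongeneric} and~\ref{prop:unstable} would give an inner quadrilateral whose coordinate is not stable. This contradicts Lemmas~\ref{lem:inner} and~\ref{lem:stable}.

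(2): If some boundary component has two or more special points, then the condition fails by Example~\ref{ex:ear}. Otherwise $D=\CR$, and (1) applies.
\end{proof}

\begin{ex}
The square of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ has five fixed points on $\bR^2/\bZ^2$. Marking two of them gives a pA class of the twice-punctured torus, with two prongs at each puncture. It is not generic, so Statement~\ref{stmt} fails even for surfaces without boundary.
\end{ex}

\begin{rem}
By Propositions~\ref{prop:dynamics} and~\ref{prop:unstable}, the largest stable sign of a representation path $\gamma$ of any pA class is exactly $\bep_\gamma(L)$. We do not know whether the word ``expanding'' can be dropped from Theorem~\ref{intro:main}~(1).
\end{rem}

\begin{thebibliography}{MSTY24}

\bibitem[BH95]{BH} M. Bestvina and M. Handel, \emph{Train-tracks for surface homeomorphisms}, Topology \textbf{34} (1995), 109--140.

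\bibitem[CB88]{CB} A. Casson and S. Bleiler, \emph{Automorphisms of surfaces after Nielsen and Thurston}, London Math. Soc. Student Texts 9, Cambridge University Press, 1988.

\bibitem[FLP79]{FLP} A. Fathi, F. Laudenbach and V. Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque \textbf{66--67} (1979).

\bibitem[FG07]{FG} V. Fock and A. Goncharov, \emph{Dual Teichm\"uller and lamination spaces}, Handbook of Teichm\"uller theory, Vol. I, Eur. Math. Soc., 2007, 647--684.

\bibitem[FST08]{FST} S. Fomin, M. Shapiro and D. Thurston, \emph{Cluster algebras and triangulated surfaces. Part I: Cluster complexes}, Acta Math. \textbf{201} (2008), 83--146.

\bibitem[FT18]{FT} S. Fomin and D. Thurston, \emph{Cluster algebras and triangulated surfaces. Part II: Lambda lengths}, Mem. Amer. Math. Soc. \textbf{255} (2018), no.~1223.

\bibitem[IK19]{IK19} T. Ishibashi and S. Kano, \emph{Algebraic entropy of sign-stable mutation loops}, arXiv:1911.07587.

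\bibitem[IK20a]{IK20a} T. Ishibashi and S. Kano, \emph{A characterization of pseudo-Anosov mapping classes via tropical cluster transformations}, arXiv:2010.05214 (revised version).

\bibitem[IK20b]{IK20b} T. Ishibashi and S. Kano, \emph{Sign stability of mapping classes on marked surfaces II: general case via reductions}, arXiv:2011.14320.

\bibitem[Kan23]{Kan} S. Kano, \emph{Train track combinatorics and cluster algebras}, arXiv:2303.03190.

\bibitem[Lev83]{Lev} G. Levitt, \emph{Foliations and laminations on hyperbolic surfaces}, Topology \textbf{22} (1983), 119--135.

\bibitem[MSTY24]{MSTY} D. Margalit, B. Strenner, S. J. Taylor and S. \"O. Yurtta\c{s}, \emph{Quadratic-time computations for pseudo-Anosov mapping classes}, arXiv:2408.07596.

\bibitem[Rea12]{Rea} N. Reading, \emph{Universal geometric cluster algebras from surfaces}, arXiv:1209.4095.

\bibitem[Thu88]{Thu} W. P. Thurston, \emph{On the geometry and dynamics of diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. \textbf{19} (1988), 417--431.

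\end{thebibliography}

\end{document}
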